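\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Milnor fibers of line arrangements]
{On the Milnor fibers of line arrangements mostly tangent to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Papadima--Suciu formula for the monodromy of the Milnor fiber for
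every sufficiently large complex line arrangement in which two thirds of the
lines are dual to points of a curve of bounded degree. The other lines are
arbitrary, and there is no condition on the multiple points. In this range we
also classify the arrangements with nontrivial monodromy, and the multinets:
they come from six explicit families of pencils.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A$ be an arrangement of $n$ lines in $\PP^2_\C$, not all concurrent, with
defining polynomial $Q$ and complement $M$. The monodromy of the Milnor fiber
$F=\{Q=1\}\subset\C^3$ acts on $H^1(F,\C)$ with characteristic polynomial
$$
\Delta_\A(t)=(t-1)^{n-1}\prod_{1<m\mid n}\Phi_m(t)^{e_m}.
$$
Here $\Phi_m$ is the cyclotomic polynomial, and $e_m$ is the first Betti number
of $M$ with coefficients in the rank one local system having monodromy
$e^{2\pi i/m}$ around each line. It is a long-standing problem whether
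$\Delta_\A$, or even $b_1(F)$, is determined by the intersection lattice.
The following are known.
\begin{enumerate}
\item
Nazir and Yoshinaga \cite{NY} proved that the lattice determines the topology
of $M$ if the multiple points lie on two lines of $\A$, or on three lines in
suitable position. In these cases the realization space is connected.
\item
Papadima and Suciu \cite{PS} conjectured a formula for $\Delta_\A$ in terms of
the Aomoto--Betti numbers $\beta_p(\A)$, which are invariants of the lattice
(Example \ref{ex:cocycle}). They proved it when all multiple points are triple,
and they proved $e_3=\beta_3$ when no point has multiplicity $6,9,12,\dots$.
Yoshinaga \cite{Yo} found an arrangement of $16$ lines for which the formula
fails.
\item
Xie, Yu and Zheng \cite{XYZ} bounded the orders of the eigenvalues.
\end{enumerate}
We shall use two facts from this work.

\begin{thm}\label{thm:known}
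{\rm (\cite{XYZ}, \cite[Theorem 11.3]{PS2})}
We have $e_m=0$ for $m\geq6$, and $e_{p^s}\leq\beta_p(\A)$ for every prime
power $p^s$.
\end{thm}

Thus it remains to decide whether the orders $2$, $4$ and $5$ occur, and whether
$e_3=\beta_3$. We answer both questions for large arrangements in a class which
is dual to, and wider than, the classes studied in \cite{NY}. We say that $\A$
is of {\em class $\TT_D$} if at least two thirds of its lines, regarded as points
of the dual plane, lie on a possibly reducible curve of degree at most $D$.

\begin{thm}\label{thm:main}
For every $D$ there is an $n_0$ such that every arrangement $\A$ of class
$\TT_D$ with $n\geq n_0$ lines satisfies $\beta_2(\A)=\beta_5(\A)=0$ and
$$
\Delta_\A(t)=(t-1)^{n-1}(t^2+t+1)^{\beta_3(\A)}.
$$
If $\beta_3(\A)\neq0$, then $\A$ is obtained from one of the standard triples of
Definition \ref{def:std} by deleting the lines of multiplicity divisible by three.
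\end{thm}

If the curve is a union of lines, the hypothesis is itself combinatorial.

\begin{cor}
Suppose that $n\geq n_0(D)$ and that there are $D$ points such that two thirds
of the lines of $\A$ pass through at least one of them. Then $\Delta_\A$ and
$b_1(F)=n-1+2\beta_3(\A)$ are determined by the intersection lattice.
\end{cor}

The same proof classifies the large multinets of class $\TT_D$
(Corollary \ref{cor:multinet}). We do not settle the problem for arbitrary
arrangements, and our $n_0$ is not effective.

The use of collinear triples on curves goes back to Elekes and Szab\'o
\cite{ES} and to Green and Tao \cite{GT}. The work closest to ours in method is
that of Cohen \cite{Co} on Sylvester--Gallai configurations lying on a curve.
Here a positive proportion of the intersection points may be double points, a
third of the lines may be off the curve, and we need an exact answer. The
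composition of correspondences used in \S\ref{sec:triples} is an idea of Elekes.
The families in the classification are known sources of nets and multinets, see
\cite{Yu}, \cite{FY}, \cite{KNP} and \cite{BY}. The new point is that there are
no others, even modulo three.

In \S\ref{sec:gen} we state the classification theorem. It is proved in
\S\ref{sec:triples} and \S\ref{sec:class}, and applied to Milnor fibers in
\S\ref{sec:milnor}. Examples are given in \S\ref{sec:ex}.

\section{Generalities on resonant configurations}\label{sec:gen}

Until \S\ref{sec:milnor} we work in the dual plane, whose points are linear forms
up to scalars. Let $Z$ be a set of $n$ points, not all collinear, and let $K$ be
a field. Consider a map $f:Z\to K^2\setminus\{0\}$, extended by zero outside $Z$.
The {\em color} of $x\in Z$ is the subspace $Kf(x)$, and $Z_j$ denotes the set of
points of color $j$. A line, or a pair of points, is {\em mixed} if it contains
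points of two different colors.

\begin{defn}
The map $f$ is {\em resonant} if it has at least two colors and
$\sum_{x\in\ell}f(x)=0$ for every mixed line $\ell$.
\end{defn}

For a resonant map and any line $\ell$ we have
\begin{equation}\label{eq:det}
\det\Big(f(y),\ \sum_{x\in\ell}f(x)\Big)=0\qquad(y\in\ell).
\end{equation}

\begin{ex}\label{ex:cocycle}
Let $Z$ be dual to $\A$. A function $c:Z\to\FF_p$ is a {\em cocycle} if it has
sum zero on each line $\ell$ for which $|\ell\cap Z|$ is at least three and
divisible by $p$, and is constant on all other lines. The space of cocycles has
dimension $\beta_p(\A)+1$ \cite[Lemma 3.1]{PS}. If $c$ is a nonconstant cocycle,
then $f=(1,c)$ is resonant. It has at most $p$ colors, and the number of points
on a mixed line is divisible by $p$.
\end{ex}

\begin{lem}\label{lem:basic}
Let $f$ be resonant.
\begin{enumerate}
\item A mixed line meeting $Z_j$ contains at least two points of
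$Z\setminus Z_j$. In particular, a mixed line with exactly three points has
three colors.
\item $|Z_j\cap\ell|\leq|Z\setminus(Z_j\cup\ell)|$ for every line $\ell$ and
every color $j$.
\end{enumerate}
\end{lem}
\proof
(1) is immediate from the definition. For (2), put
$N=Z\setminus(Z_j\cup\ell)$. If $N$ were empty, the line joining a point of
$Z\setminus\ell$ to a point of $Z\setminus Z_j$ would violate (1). Fix $y\in N$.
For each $x\in Z_j\cap\ell$ the line $xy$ contains a second point of $N$, and
these points are distinct.
\endproof

\begin{defn}\label{def:std}
Let $a,b,c$ be a basis of the linear forms and let $k\geq1$. For distinct
$\alpha_0,\alpha_1,\alpha_2\in\C^*$ and $\{i,j,l\}=\{0,1,2\}$, put
$$
Q_j=\prod_{t^k=\alpha_j}(a-tb+t^2c),\qquad R_j=a^k-\alpha_i\alpha_lc^k.
$$
Consider the following triples of products of linear forms.
\begin{itemize}
\item[(T1)] $b^k-c^k,\quad c^k-a^k,\quad a^k-b^k$.
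\item[(T2)] $(a^k-d^k)(b^k-c^k),\ (b^k-d^k)(c^k-a^k),\ (c^k-d^k)(a^k-b^k)$,
where $d$ is a linear form, possibly zero.
\item[(T3)] $(a^k-\alpha_jb^k)(b^k-\alpha_jc^k)(c^k-\alpha_ja^k)$ for $j=0,1,2$,
where $\alpha_0\alpha_1\alpha_2=1$.
\item[(T4)] $Q_0,\quad Q_1,\quad R_2$.
\item[(T5)] $Q_0R_0,\quad Q_1R_1,\quad Q_2R_2$.
\item[(T6)] The products over three distinct cosets, with sum zero, of a finite
subgroup of the smooth locus of an irreducible cubic. The origin is a flex.
\end{itemize}
We admit only parameters for which the three forms are nonzero and pairwise
nonproportional. After division by their greatest common divisor, we call them
a {\em standard triple} $(G_0,G_1,G_2)$, and write $m_j(x)$ for the multiplicity
of the linear form $x$ in $G_j$.
\end{defn}

\begin{lem}\label{lem:std}
A standard triple can be rescaled so that $G_0+G_1+G_2=0$. If
$v_0,v_1,v_2\in K^2$ have sum zero, then $\sum_jm_jv_j$ satisfies \eqref{eq:det}.
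\end{lem}
\proof
In (T1) and (T2) the sum is zero. The forms in (T3) have the shape
$(1-\alpha_j^3)U+\alpha_jU'+\alpha_j^2U''$ with $U,U',U''$ independent of $j$.
The cubic equation with roots $\alpha_j$ eliminates the first term, so the forms
are dependent. Next, $Q_j=a^k-\alpha_jP+\alpha_j^2c^k$ for a fixed form $P$. Hence
$\alpha_1Q_0-\alpha_0Q_1=(\alpha_1-\alpha_0)R_2$. Also $\alpha_jQ_jR_j$ has the
shape $(\alpha_j^3-\alpha_0\alpha_1\alpha_2)U+\alpha_jU'+\alpha_j^2U''$. This
settles (T4) and (T5). In (T6), $G_1/G_2$ is constant on each line of
$\{G_0=0\}$, and no two of these lines meet on $\{G_1G_2=0\}$. So the constants
agree, and $G_0$ divides a combination of $G_1$ and $G_2$.

The $G_j$ are now pairwise coprime. If two of them vanish at a point of the
original plane, then all three do, with the same multiplicity, since otherwise
two tangent cones would coincide. This gives \eqref{eq:det}.
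\endproof

\begin{thm}\label{thm:class}
For every $D$ there is an $n_0$ with the following property. Suppose that
$n\geq n_0$, that two thirds of $Z$ lie on a curve of degree at most $D$, and that
$f$ is resonant. Assume that
\begin{itemize}
\item[(a)] $f$ has at most three colors, or
\item[(b)] $f$ has at most five colors, and every mixed line has at least four
points.
\end{itemize}
Then {\rm (b)} does not occur, $f$ has exactly three colors, and
$$f=m_0v_0+m_1v_1+m_2v_2$$
for a standard triple and three values $v_0,v_1,v_2$ of $f$, of different colors
and with sum zero.
\end{thm}

\section{Collinear triples and curves}\label{sec:triples}

We use four incidence bounds over $\C$. In (A)--(C), the sets have at most $n$
elements, $\delta,\epsilon>0$ and $d$ are fixed, and $n$ is large.
\begin{itemize}
\item[(A)] \cite[Theorem 6.1]{RSZ}.
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be irreducible plane curves of degree at most $d$,
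with no line occurring twice, whose union is not a cubic. For
$S_i\subset\Gamma_i$, the set $S_1\times S_2\times S_3$ contains $O(n^{11/6})$
collinear triples of distinct points.
\item[(B)] \cite{ST}.
For $S,S'\subset\PP^1$, only $O(n)$ M\"obius maps send $\delta n$ or more points
of $S$ into $S'$.
\item[(C)] For $S\subset\C$, only $O(n^{1+\epsilon})$ irreducible curves of degree
at most $d$ contain $\delta n$ or more points of $S\times S$. This follows from
the bound $O(P^{\frac{s}{2s-1}+\epsilon}N^{\frac{2s-2}{2s-1}}+P+N)$ on incidences
between $P$ points and $N$ such curves, where $s=d^2+1$ \cite[Theorem 1.3]{SSZ}.
\item[(D)] \cite{PRRW}.
Let $\mathcal G$ be a set of $N$ invertible maps $t\mapsto\alpha t+\beta$, with at
most $L$ of the points $(\alpha,\beta)$ on any line. Then
$g_1^{-1}g_2=g_3^{-1}g_4$ has $O(L^{1/2}N^{5/2}+LN^2)$ solutions in $\mathcal G$.
\end{itemize}

Suppose that Theorem \ref{thm:class} fails for some $D$, and take an ultraproduct
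of counterexamples with $n\to\infty$. We keep the notation $Z,f,n$. A {\em curve}
is defined over the ultrapower of $\C$ and has finite degree. Let $\mu$ be the
Loeb measure given by $|S|/n$ on internal sets. Pairs are measured by $|S|/n^2$,
and Fubini's theorem holds. We write $o(n)$ for an infinitesimal multiple of $n$,
and $\gg n$ for at least a positive real multiple of $n$. A set is {\em large} if
it has positive measure, and a curve $\Gamma$ is large if $Z\cap\Gamma$ is. A set
is {\em diffuse} if it meets every curve in a null set.

There are at most countably many large irreducible curves. Let $Z^{\rm c}$ be the
part of $Z$ lying on them. Then $\mu(Z^{\rm c})\geq2/3$, and
$Z\setminus Z^{\rm c}$ is diffuse. A pair of irreducible curves
$(\Gamma_1,\Gamma_2)$ is {\em admissible} unless both are the same line.

\begin{lem}\label{lem:diffuse}
Let $(\Gamma_1,\Gamma_2)$ be admissible and let $W\subset Z$ be diffuse. Then
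almost every $w\in W$ is collinear with only $o(n)$ pairs of distinct points
$x\in Z\cap\Gamma_1$, $y\in Z\cap\Gamma_2$.
\end{lem}
\proof
Otherwise we may assume that $W$ is large, internal and disjoint from
$\Gamma_1\cup\Gamma_2$, and that each $w\in W$ has at least $\delta n$ such pairs.
Let $\sigma_w\subset\Gamma_1\times\Gamma_2$ be the closure of the set of pairs of
distinct points collinear with $w$. This correspondence has fibers of bounded
size in both directions. By the Cauchy--Schwarz inequality, there are $\gg n^2$
pairs $w\neq w'$ such that
$\sigma_{w'}^{-1}\sigma_w\subset\Gamma_1\times\Gamma_1$ contains $\gg n$ points of
$Z\times Z$.

\medskip
\textbf{Case 1}: $\Gamma_1=\Gamma_2$ is a conic.
The $\sigma_w$ are distinct involutions. By (B), some $g\neq1$ equals
$\sigma_{w'}\sigma_w$ for $\gg n$ points $w$. All these $w$ lie on the line joining
the fixed points of $g$, which is the tangent if there is only one. This is
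impossible, as $W$ is diffuse.

\medskip
\textbf{Case 2}: $\Gamma_1$ and $\Gamma_2$ are lines.
Take them to be $X=0$ and $X=1$. For $w=(\xi,\eta)$ we have
$\sigma_w(t)=(1-1/\xi)t+\eta/\xi$, so the coefficients of $\sigma_w$ are a
projective image of $w$. By (B) and Cauchy--Schwarz, the equation in (D) has
$\gg n^3$ solutions. Hence $\gg n$ points of $W$ are collinear, again a
contradiction.

\medskip
\textbf{Case 3}: $\Gamma_1\cup\Gamma_2$ has degree at least three.
We may assume that $\Gamma_2$ is not a line. Apply (C), after a general linear
projection of $\Gamma_1$. We find an irreducible curve $\gamma$ which is a
component of $\sigma_{w'}^{-1}\sigma_w$ for $\gg n^{0.9}$ pairs $w\neq w'$.

For given $w$ there are at most $\deg\Gamma_2$ such $w'$. Indeed, for general
$(x,x')\in\gamma$, each $w'$ lies on a line $x'y$ with $y\in\Gamma_2\cap xw$. Given
$\deg\Gamma_2+1$ points $w'$, the line through some two of them would contain
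infinitely many $y$, which is absurd.

Let $V$ be the set of all $w\notin\Gamma_1\cup\Gamma_2$ such that
$\gamma\subset\sigma_{w'}^{-1}\sigma_w$ for some $w'\neq w$ outside
$\Gamma_1\cup\Gamma_2$. It is constructible, and $|V\cap W|\gg n^{0.9}$. If $V$ is
not dense, some irreducible curve $\Gamma_3$ contains $\gg n^{0.9}$ points of $W$.
This gives $\gg n^{1.9}$ collinear triples on curves whose union has degree at
least four, contrary to (A).

It remains to see that $V$ cannot be dense. This is an algebraic statement, so we
check it over $\C$. If $V$ is dense, we can choose $w'=\Phi(w)\neq w$
holomorphically on an open set. Near a general point, $x'$ is a function of $x$,
and $y$ is a function of the line $xw$. Thus $\Phi$ maps the line $xy$ into the
line $x'y$, for $(x,y)$ in an open subset of $\Gamma_1\times\Gamma_2$. Both families
of lines are two-dimensional. If $\Phi$ had rank less than two, it would be
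constant along the lines $xy$, hence constant, and the lines $x'y$ would be
concurrent. So $\Phi$ has rank two. The identity
$D^2\Phi(v,v)\wedge D\Phi(v)=0$ holds for an open set of vectors $v$, hence for
all $v$. Therefore $\Phi$ maps lines to lines and is projective. It maps lines
through $y$ to lines through $y$, so it fixes an open part of $\Gamma_2$ pointwise.
As $\Gamma_2$ is not a line, $\Phi$ is the identity, a contradiction.
\endproof

\begin{cor}\label{cor:cubic}
Let $(\Gamma_1,\Gamma_2)$ be an admissible pair of large curves. For almost every
$(x,y)\in(Z\cap\Gamma_1)\times(Z\cap\Gamma_2)$, each further point of $Z$ on $xy$
lies on a large curve $\Gamma_3$ such that $\Gamma_1,\Gamma_2,\Gamma_3$ are
\begin{itemize}
\item an irreducible cubic taken three times, or
\item a conic taken twice and a line, in some order, or
\item three distinct lines.
\end{itemize}
These further points may also be assumed to avoid any given null set.
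\end{cor}
\proof
Apart from the null set of pairs with $xy=\Gamma_2$, each point of $Z$ is a further
point for $O(n)$ pairs. This proves the last assertion. The rest follows from
Lemma \ref{lem:diffuse} and (A).
\endproof

Let $\Gamma,\Gamma',\Lambda$ be large curves, where either all three are distinct
lines, or $\Gamma=\Gamma'$ is a conic and $\Lambda$ is a line. Projection from
$s\in\Lambda\setminus(\Gamma\cup\Gamma')$ is a M\"obius map
$\phi_s:\Gamma\to\Gamma'$, and these maps are distinct. Let $\Sigma$ be the set of
singular points of the cubic $\Gamma\cup\Gamma'\cup\Lambda$ on $\Gamma$. It has one
or two elements, and it is the fixed set of $\phi_{s'}^{-1}\phi_s$ whenever
$s\neq s'$. We say that $x\in Z\cap\Gamma$ has {\em type} $\Sigma$ if, for some
such cubic, the set of $s\in Z\cap\Lambda$ with $\phi_s(x)\in Z$ is large. By
Fubini's theorem, $x$ has this type for almost all collinear triples of $Z$ in
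$\Gamma\times\Gamma'\times\Lambda$.

\begin{lem}\label{lem:type}
Almost every point has at most one type.
\end{lem}
\proof
Otherwise there are families $\phi_s$, $\psi_t$ on $\Gamma$ with different sets
$\Sigma$, and $\gg n^3$ triples $(x,s,t)$ of points of $Z$ with
$\phi_s(x),\psi_t(x)\in Z$. The maps $\psi_t\phi_s^{-1}$ are pairwise distinct,
because a nontrivial M\"obius map determines its fixed set. So $\gg n^2$ maps each
send $\gg n$ points of $Z$ into $Z$, contrary to (B).
\endproof

Next we exclude concurrent lines. Call an internal set $A$ of numbers
{\em additive} if it is large and, for every real $\alpha>0$, there is a real
$\beta>0$ with the following property. For each internal $A'\subset A$ with
$|A'|\geq\alpha n$, there are at least $\beta n$ numbers $h$ with
$|A'\cap(A'-h)|\geq\beta n$. We call these $h$ the {\em popular differences} of
$A'$. Large internal subsets of additive sets are additive.

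\begin{lem}\label{lem:diff}
Let $A$ be additive and let $\xi_1,\dots,\xi_r$ be distinct numbers, with $r$
finite. Let $g_1,\dots,g_r$ be internal $K$-valued functions with supports of size
$O(n)$. Suppose that for every $m\in A$,
$$\sum_{i=1}^rg_i(b+\xi_im)=0\quad\text{for all but $o(n)$ numbers $b$.}$$
Then every $g_i$ has support of size $o(n)$.
\end{lem}
\proof
We use induction on $r$, the case $r=1$ being clear. Let $H$ be the set of popular
differences of $A$, and let $h\in H$. For $m\in A\cap(A-h)$, subtract the equation
at $(m,b)$ from the one at $(m+h,b-\xi_1h)$. This eliminates $g_1$. By induction,
for $i\geq2$ translation by $(\xi_i-\xi_1)h$ changes $g_i$ at only $o(n)$ places.
The same then holds for a sum of $q$ elements of $H$, for each finite $q$. In
characteristic zero there are at least $q(|H|-1)$ such sums. But a finite set $S$
has at most $2|S|$ translates meeting it in $|S|/2$ or more points. Since $q$ is
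arbitrary, the support of $g_i$ cannot be large. The assertion for $g_1$ follows.
\endproof

\begin{prop}\label{prop:three}
Let $(\Gamma_1,\Gamma_2)$ be an admissible pair of large curves. For almost every
mixed pair $(x,y)\in(Z\cap\Gamma_1)\times(Z\cap\Gamma_2)$, the line $xy$ has exactly
three points of $Z$, and the cubic of Corollary \ref{cor:cubic} does not consist
of three concurrent lines.
\end{prop}
\proof
A third point exists by Lemma \ref{lem:basic}. It is unique if
$\Gamma_1\cup\Gamma_2$ is a cubic. If $\Gamma_1=\Gamma_2$ is a conic, the type of $x$
determines the line $\Gamma_3$. If $\Gamma_1,\Gamma_2$ are lines meeting at $O$, the
types of $x$ and $y$ determine $\Gamma_3$, unless both are $\{O\}$. So it suffices
to exclude this last case.

Suppose that it occurs with positive measure. Send $\Gamma_1$ to infinity, so that
the other large lines through $O$ become $\Lambda_i=\{X=\xi_i\}$, and the points
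of $\Gamma_1\setminus\{O\}$ become slopes $m$. Put
$U_i=(Z\cap\Lambda_i)\setminus\{O\}$, regarded as a set of numbers. We can choose
a color $j$, two lines $\Lambda_1,\Lambda_2$, a real $\delta>0$ and a large internal
set $A\subset Z_j\cap\Gamma_1$ such that
\begin{itemize}
\item for each $m\in A$, at least $\delta n$ points $u\in U_1$ have
$u+\kappa m\in U_2$, where $\kappa=\xi_2-\xi_1$;
\item the set $Y=\bigcup_iU_i\setminus Z_j$ is large.
\end{itemize}

The set $A$ is additive. Indeed, if $A'\subset A$ and $|A'|\geq\alpha n$, then
Cauchy--Schwarz gives
$$\sum_h|A'\cap(A'-h)|\cdot|U_1\cap(U_1-\kappa h)|\geq\alpha^2\delta^2n^3,$$
and we may take $\beta=\alpha^2\delta^2/2$.

The points of $A$ have type $\{O\}$. Hence, for almost every $(x,y)\in A\times Y$,
all points of $Z\setminus Z_j$ on $xy$ belong to $Y$. There are at least two of
them, by Lemma \ref{lem:basic}.

We claim that the set $I$ of indices $i$ with $Y\cap\Lambda_i$ large is finite.
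Choose a finite set $J$ of indices whose lines carry all of $Y$ except for a set
of measure less than $\mu(A)/2$. Let $i\in I$, and take a typical
$y\in Y\cap\Lambda_i$. The lines $xy$ with $x\in A$ give distinct second points of
$Y$. So for some $l\in J\setminus\{i\}$, the map $m\mapsto y+(\xi_l-\xi_i)m$ sends
a set $A'\subset A$ of measure at least $\mu(A)/(2|J|)$ into $U_l$. For every
popular difference $h$ of $A'$, the map
$$m\mapsto y+(\xi_l-\xi_i)(m+h)$$
sends $\beta n$ points of $A$ into $U_l$. Here $\beta>0$ does not depend on $i$.
Each $i$ thus gives $\beta n$ such maps, and for fixed $l$ different indices $i$
give different slopes. The claim follows from (B).

Let $e$ span the color $j$, and put $g_i(t)=\det(f(\xi_i,t),e)$ for $i\in I$. By
\eqref{eq:det}, almost every $m\in A$ satisfies
$\sum_{i\in I}g_i(b+\xi_im)=0$ for all but $o(n)$ numbers $b$. After shrinking $A$,
this contradicts Lemma \ref{lem:diff}, since each $g_i$ has large support.
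\endproof

We also need the following standard fact; compare \cite{GT}.

\begin{lem}\label{lem:coset}
Let $X_0,X_1,X_2$ be large internal sets of size $O(n)$ in an abelian group.
Suppose that, for almost every pair $(x,y)$ taken from any two of them, $-x-y$
lies in the third. Then, up to null sets, they are cosets with sum zero of an
internal subgroup.
\end{lem}
\proof
For almost every $x$ in one of the sets, $y\mapsto-x-y$ exchanges the other two up
to null sets. So the three measures are equal, and
$$H=\{t:|X_1\cap(X_1+t)|\geq0.9|X_1|\}$$
contains a translate of almost all of $X_0$. Every $t\in H-H$ satisfies
$|X_1\cap(X_1+t)|\geq0.8|X_1|$. Hence $|H-H|\leq1.25|X_1|<1.5|H|$, and $H'=H-H$ is a
subgroup by Freiman's $3/2$ lemma. The $X_j$ lie almost entirely in cosets of $H'$
with sum zero, and each fills more than $3/4$ of its coset. Every element of one
coset therefore has at least $|H'|/2$ representations $-x-y$ with $x,y$ in the
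other two sets. So each $X_j$ fills almost all of its coset.
\endproof

\section{Classification}\label{sec:class}

We now prove Theorem \ref{thm:class}, in the setting of \S\ref{sec:triples}. It is
enough to prove its conclusion for the ultraproduct, since it then holds for
almost all of the supposed counterexamples.

\begin{lem}\label{lem:exist}
On some admissible pair of large curves, the mixed pairs have positive measure.
\end{lem}
\proof
Otherwise, up to a null set, $Z^{\rm c}$ either has one color or lies on one line.

Suppose that it has one color $j$. Then $W=Z\setminus Z_j$ is diffuse, and
$\mu(W)\leq1/3$. Let $Y$ be the part of $Z_j$ on the given curve of degree at most
$D$, so that $\mu(Y)\geq2/3$. For $w\in W$, each line joining $w$ to $Y$ contains a
second point of $W$. Such a line has at most $D$ points of $Y$, unless it is a
component of the curve. In that case it has at most $|W|$, by
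Lemma \ref{lem:basic}(2). Hence $|Y|\leq2D|W|$, and $W$ is large. By
Lemma \ref{lem:diffuse}, for a typical $w$ almost all points of $Y$ lie on
different lines through $w$. This gives $\mu(W)\geq\mu(Y)$, a contradiction.

Suppose that it lies on a line $\ell$. Put $W=Z\setminus\ell$ and
$y_j=|Z_j\cap\ell|$. Let $(q,r)=(3,1)$ in case (a) and $(q,r)=(5,2)$ in case (b).
The line through a mixed pair in $(Z\cap\ell)\times W$ contains at least $r$ more
points of $W$. By Lemma \ref{lem:basic}(2),
$$
|W|^2\geq r\sum_jy_j\,|W\setminus Z_j|\geq r\sum_jy_j^2
\geq\frac rq\,|Z\cap\ell|^2\geq\frac13\,|Z\cap\ell|^2 .
$$
This contradicts $\mu(W)\leq1/3$.
\endproof

By Proposition \ref{prop:three}, case (b) is now excluded. There are exactly three
colors $0,1,2$, and each of them is large in $Z^{\rm c}$.

\begin{prop}\label{prop:model}
There are a standard triple and values $v_0,v_1,v_2$ of $f$, with sum zero, such
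that $f'=\sum_jm_jv_j$ and the restriction of $f$ to $Z^{\rm c}$ differ on a null
set. There are at most six large irreducible curves, and no color occupies more
than two fifths of $Z^{\rm c}$.
\end{prop}
\proof
We ignore null sets and use Corollary \ref{cor:cubic} and
Proposition \ref{prop:three} throughout. A large irreducible curve which is not a
line carries a positive measure of mixed pairs with some large curve. So it is a
cubic or a conic.

\medskip
\textbf{Case 1}: There is a large irreducible cubic.
It carries all three colors, so it is the only large irreducible curve.
Lemma \ref{lem:coset} gives (T6).

\medskip
\textbf{Case 2}: There is a large conic $C$.
It carries at least two colors, so every other large irreducible curve is a line.
The two points of a mixed pair on $C$ have the same type. Hence all points of $C$
have the same type, and there is exactly one large line $\Lambda$. If $C$ carries
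the colors $i$ and $l$, then Lemma \ref{lem:coset} applies to $Z_i\cap C$,
$Z_l\cap C$ and $Z_j\cap\Lambda$, where $j$ is the third color. Conversely, if
$\Lambda$ carries $j$, then $C$ carries $i$ and $l$.

The additive group of $\C$ has no nontrivial finite subgroup, so $\Lambda$ is not
tangent to $C$. Write the points of $C$ as $a-tb+t^2c$ and those of $\Lambda$ as
$a-sc$. Collinearity means $s=tt'$. We obtain (T4) if $C$ carries two colors, and
(T5) if it carries three.

\medskip
\textbf{Case 3}: All large irreducible curves are lines.
Every point of $Z^{\rm c}$ has a type with two elements. Call a large set
consisting of all points of a given color and a given type $\{u,v\}$ an
{\em edge} $uv$. By Proposition \ref{prop:three} and Lemma \ref{lem:type},
\begin{itemize}
\item[$(*)$] two edges of different colors on different lines are sides of a
nondegenerate triangle, whose third side is an edge of the third color.
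\end{itemize}
The points $a-\lambda b$, $b-\lambda'c$, $c-\lambda''a$ on the sides of a triangle
are collinear exactly when $\lambda\lambda'\lambda''=1$. By Lemma \ref{lem:coset},
each edge $uv$ is therefore the set of factors of a form $u^k-\alpha v^k$, and the
three forms of a triangle in $(*)$ are dependent. Two large cosets which differ
by a null set are equal, so $k$ is the same for all edges.

Fix a triangle whose edges $bc$, $ca$, $ab$ have the colors $0,1,2$. Scale $a,b,c$
so that their forms are those of (T1).

Suppose that some edge has an endpoint $d\notin\{a,b,c\}$. By symmetry, it has
color $0$ and does not lie on the line $ab$. By $(*)$ it is $ad$ or $bd$, and
comparison with $ca$ excludes $bd$. Now $(*)$ gives an edge $bd$ of color $1$.
Since $d$ lies off one of the lines $ca$ and $bc$, it also gives an edge $cd$ of
color $2$. There are no more edges. Indeed, a fifth endpoint $e$ would give an edge
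$be$ of color $1$, which together with $ad$ violates $(*)$. A second color on one of
the six edges would violate $(*)$ together with the opposite edge. After scaling
$d$, we obtain (T2).

Suppose that all edges lie on the triangle $abc$. If there are three, we obtain
(T1). Otherwise we may assume that $bc$ also carries the color $1$. Then $ca$
carries $0$, and the two new forms are $b^k-\lambda c^k$ and $a^k-\lambda c^k$. If
there are five edges, we obtain (T2) with $d^k=\lambda c^k$. By $(*)$, any sixth
edge forces all nine. Their forms are $a^k-\alpha_jb^k$, $b^k-\beta_jc^k$ and
$c^k-\gamma_ja^k$, where $\alpha_i\beta_j\gamma_l=1$ whenever $i,j,l$ are distinct.
So the three sequences are proportional, and rescaling gives (T3).

\medskip
In all cases, choose vectors $e_j$ spanning the colors, with $e_0+e_1+e_2=0$, and
write $f(x)=\nu(x)e_j$ on $Z_j$. The function $\nu$ is constant on each mixed line
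with three points. Hence it is almost everywhere equal to a constant $\nu_0$ on
$Z^{\rm c}$, and we put $v_j=\nu_0e_j$. The colors have equal measure, except in the
case of five edges, where the proportion is $2:2:1$.
\endproof

Let $\Gamma$ be the union of the large irreducible curves. It has degree at most
six.

\begin{lem}
The set $W=Z\setminus\Gamma$ is null.
\end{lem}
\proof
Otherwise take a typical $w\in W$. The points $x\in Z\cap\Gamma$ whose color differs
from that of $w$ have measure at least $\frac35\cdot\frac23=\frac25$. By
Lemma \ref{lem:diffuse}, for almost all of them $x$ is the only point of
$Z\cap\Gamma$ on $xw$. So this line contains a second point of $W$. Hence
$\mu(W)\geq2/5$, whereas $\mu(W)\leq1/3$.
\endproof

\medskip
\noindent\textit{End of the proof of Theorem \ref{thm:class}.}
The set $E$ of points of the plane at which $f\neq f'$ has size $o(n)$. We may
assume that it is not empty. Let $x\in E$ and put $v=f(x)-f'(x)\neq0$. Both $f$ and
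$f'$ satisfy \eqref{eq:det}. Hence, if a line meets $E$ only in $x$, every other
point $y\in Z$ on it has $f(y)$ parallel to $v$.

At least two colors are not parallel to $v$. All points $y\neq x$ of these colors
lie on the $o(n)$ lines joining $x$ to the other points of $E$. In particular
$|E|\geq2$. A line which is not a component of $\Gamma$ meets it in at most six
points. So almost all points of these two colors lie on components of $\Gamma$
which are lines through $x$.

This is impossible in (T3)--(T6). It is impossible in the case of six edges, since
two colors form a closed quadrilateral on the noncollinear points $a,b,c,d$. In the
case of five edges it forces $x=c$, contrary to $|E|\geq2$.

There remains (T1). Here $E\subset\{a,b,c\}$, and $f(a)=t_av_0$, $f(b)=t_bv_1$,
$f(c)=t_cv_2$ for some scalars $t_a,t_b,t_c$. Say $t_a\neq0$. The line $ab$ is then
mixed, so $t_av_0+t_bv_1+kv_2=0$. This gives $t_a=t_b=k$, and likewise $t_c=k$. Thus
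$f$ is given by (T2) with $d=0$.
\qed

\begin{cor}\label{cor:multinet}
Let $\A$ be of class $\TT_D$ with $n\geq n_0(D)$. Every multinet with three classes
supported on all of $\A$ is given by a standard triple, up to a common factor in
the multiplicities.
\end{cor}
\proof
Choose $e_0,e_1,e_2$ spanning $\Q^2$ with sum zero. To a line of class $j$ and
multiplicity $m$, assign $me_j$. At a point where two classes meet, the three
classes have the same total multiplicity \cite{FY}. So this map is resonant, and
Theorem \ref{thm:class} applies.
\endproof

\section{Application to the Milnor fibers}\label{sec:milnor}

We prove Theorem \ref{thm:main}. A nonconstant cocycle modulo $2$ gives a resonant
map with two colors. One modulo $5$ gives a resonant map satisfying (b). Both are
excluded by Theorem \ref{thm:class}. Hence $\beta_2=\beta_5=0$, and by
Theorem \ref{thm:known} it remains to prove $e_3\geq\beta_3$.

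Let $c$ be a nonconstant cocycle modulo $3$, and apply Theorem \ref{thm:class} to
$f=(1,c)$. After renumbering, $v_j=(1,j)$. Therefore
\begin{equation}\label{eq:mult}
m_j(H)\equiv
\begin{cases}
1&\text{if $H\in\A$ and $c(H)=j$,}\\
0&\text{for every other line $H$}
\end{cases}
\pmod3 .
\end{equation}
This proves the last assertion of Theorem \ref{thm:main}.

Put $\omega=e^{2\pi i/3}$ and identify $\ZZ[\omega]/(1-\omega)$ with $\FF_3$.

\begin{lem}\label{lem:lift}
There is an action $z\mapsto\chi(g)z+b_c(g)$ of $\pi_1(M)$ on $\ZZ[\omega]$ such
that every meridian $g$ of a line $H\in\A$ has $\chi(g)=\omega$ and
$b_c(g)\equiv c(H)$ modulo $1-\omega$.
\end{lem}
\proof
Consider the map $(G_0:G_1)$ to $\PP^1$. Removing its finitely many base points does
not change $\pi_1(M)$. By \eqref{eq:mult}, the components of the three fibers
$\{G_j=0\}$ which meet $M$ have multiplicities divisible by three. So the map
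induces a homomorphism to the orbifold fundamental group,
$$
\pi_1(M)\longrightarrow
\langle s_0,s_1,s_2\mid s_0^3=s_1^3=s_2^3=s_0s_1s_2=1\rangle .
$$
It sends a meridian of $H$ to a conjugate of $s_{c(H)}$. Let
$$s_0(z)=\omega z,\qquad s_1(z)=\omega z+1,\qquad s_2(z)=\omega z-\omega^2 .$$
These maps satisfy the relations. The translation part modulo $1-\omega$ is a
homomorphism to $\FF_3$, and its value on $s_j$ is $j$.
\endproof

Assume $\beta_3>0$, and let $1,c_1,\dots,c_{\beta_3}$ be a basis of the cocycles
modulo $3$. The character $\chi$ is the same for all $c_i$, and each $b_{c_i}$ is a
group cocycle with coefficients in $\C_\chi$. The coboundaries are spanned by
$b_1=(\chi-1)/(\omega-1)$, which equals $1$ on every meridian. Modulo $1-\omega$,
the values of $b_1,b_{c_1},\dots,b_{c_{\beta_3}}$ on the meridians are independent
vectors. Hence these cocycles are independent over $\C$, and
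$$e_3=\dim H^1(M,\C_\chi)\geq\beta_3 .$$
This completes the proof of Theorem \ref{thm:main}.
\qed

\section{Examples}\label{sec:ex}

\begin{ex}
(Monomial arrangements.)
The $3k$ lines of (T1) carry a nonconstant cocycle modulo $3$ for every $k$. If
$3\mid k$, a second one comes from (T2) with $d=0$, whose three lines of
multiplicity $k$ are deleted. So the deletion in Theorem \ref{thm:main} does occur
for individual cocycles. If $k\equiv1\pmod3$, these three lines stay, and we recover
the full monomial arrangements discussed in \cite{PS}.
\end{ex}

\begin{ex}
(Regular polygons.)
Take $\alpha_j=\omega^j$ in (T5). The resulting $6k$ lines are projectively
equivalent to the sides and the axes of symmetry of a regular $3k$-gon.
\end{ex}

\begin{ex}
(Small exceptions.)
The Hesse arrangement of $12$ lines has $e_2=e_4=2$ \cite{PS}. The
icosidodecahedral arrangement of $16$ lines has $\beta_2\neq0$ and $e_2=0$
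\cite{Yo}. Both are of class $\TT_5$, since any $20$ points lie on a quintic. Thus
the condition $n\geq n_0$ cannot be dropped. By Theorem \ref{thm:main}, each class
$\TT_D$ contains only finitely many lattices with either of these two properties.
\end{ex}

\begin{rk}
Suppose that the formula of Theorem \ref{thm:main} fails for a sequence of
arrangements with $n\to\infty$. Then the least degree of a curve containing two
thirds of the dual points tends to infinity. We do not know whether such a sequence
exists.
\end{rk}

\begin{thebibliography}{PRRW}

\bibitem[BY]{BY}
J. Bartz and S. Yuzvinsky, Induced and complete multinets, in: Configuration
Spaces, Springer INdAM Series 14, 2016.

\bibitem[Co]{Co}
A. Cohen, Sylvester--Gallai configurations on algebraic curves in $\C^2$,
arXiv:2508.21241.

\bibitem[ES]{ES}
G. Elekes and E. Szab\'o, On triple lines and cubic curves: the orchard problem
revisited, arXiv:1302.5777.

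\bibitem[FY]{FY}
M. Falk and S. Yuzvinsky, Multinets, resonance varieties, and pencils of plane
curves, Compos. Math. 143 (2007).

\bibitem[GT]{GT}
B. Green and T. Tao, On sets defining few ordinary lines, Discrete Comput. Geom.
50 (2013).

\bibitem[KNP]{KNP}
G. Korchm\'aros, G. P. Nagy and N. Pace, $3$-nets realizing a group in a projective
plane, J. Algebraic Combin. 39 (2014).

\bibitem[NY]{NY}
S. Nazir and M. Yoshinaga, On the connectivity of the realization spaces of line
arrangements, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012).

\bibitem[PS]{PS}
S. Papadima and A. I. Suciu, The Milnor fibration of a hyperplane arrangement: from
modular resonance to algebraic monodromy, Proc. Lond. Math. Soc. 114 (2017),
arXiv:1401.0868.

\bibitem[PS2]{PS2}
S. Papadima and A. I. Suciu, The spectral sequence of an equivariant chain complex
and homology with local coefficients, Trans. Amer. Math. Soc. 362 (2010).

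\bibitem[PRRW]{PRRW}
G. Petridis, O. Roche-Newton, M. Rudnev and A. Warren, An energy bound in the affine
group, Int. Math. Res. Not. (2022).

\bibitem[RSZ]{RSZ}
O. E. Raz, M. Sharir and F. de Zeeuw, Polynomials vanishing on Cartesian products:
the Elekes--Szab\'o theorem revisited, Duke Math. J. 165 (2016), arXiv:1504.05012.

\bibitem[SSZ]{SSZ}
A. Sheffer, E. Szab\'o and J. Zahl, Point-curve incidences in the complex plane,
Combinatorica 38 (2018), arXiv:1502.07003.

\bibitem[ST]{ST}
J. Solymosi and G. Tardos, On the number of $k$-rich transformations, Proc. 23rd
Symposium on Computational Geometry, 2007.

\bibitem[XYZ]{XYZ}
B. Xie, C. Yu and Z. Zheng, Monodromy eigenvalues of Milnor fibers for line
arrangements, arXiv:2609.06416.

\bibitem[Yo]{Yo}
M. Yoshinaga, Double coverings of arrangement complements and $2$-torsion in Milnor
fiber homology, Eur. J. Math. 6 (2020), arXiv:1902.06256.

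\bibitem[Yu]{Yu}
S. Yuzvinsky, Realization of finite abelian groups by nets in $\PP^2$, Compos. Math.
140 (2004).

\end{thebibliography}

\end{document}
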